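\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Enr}{\mathrm{Enr}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bU}{\mathbf{U}}

\title{Enriques quotients of three pencils of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surface, Enriques surface, transcendental lattice, Enriques lattice}

\begin{document}

\begin{abstract}
The Enriques surfaces covered by a K3 surface with transcendental lattice \(\bU\oplus[4m]\) correspond to the orbits of primitive vectors of square \(2m\) in the Enriques lattice. This gives a short enumeration for Kond\={o}'s pencils I and II and for the Ap\'ery--Fermi pencil, first studied from this point of view by Festi and Veniani. The numbers are \(1\), \(2\) and \(2\). The last one corrects their value \(3\).
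\end{abstract}

\maketitle

\section{Introduction}

The quotient of a complex K3 surface \(X\) by an involution without fixed points is an Enriques surface. Let \(\Enr(X)\) be the set of isomorphism classes of these quotients. Ohashi \cite{Ohashi07} showed that it is finite, and \(|\Enr(X)|\) is known as the \emph{Enriques number} of \(X\).

Festi and Veniani \cite{FV} considered the K3 surfaces of Picard rank \(19\) whose transcendental lattice satisfies
\[
    |\det(T_X)|<16.
\]
Their main result has two parts. First, such a surface covers an Enriques surface exactly when \(T_X\cong\bU\oplus[4m]\) with \(m\in\{1,2,3\}\). These lattices belong to Kond\={o}'s pencils I and II \cite{Kondo} and to the Ap\'ery--Fermi pencil \cite{PS}. Second, the Enriques numbers are stated to be \(1\), \(2\) and \(3\). The proof of the first part lists discriminant forms and applies the criteria of Brandhorst, Sonel and Veniani \cite{BSV}. The proof of the second combines the double coset formula of Shimada and Veniani \cite{SV} with the mass formula and with gluing computations in the N\'eron--Severi lattice.

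The purpose of this note is to treat both parts by a more direct argument. It also shows that \emph{the value \(3\) is incorrect}, so what we prove is the result of \cite{FV} with this number corrected. The first part is Lemma~\ref{lem:small}. The second consists of Theorems~\ref{thm:I}, \ref{thm:II} and~\ref{thm:AF}, which give the following table.
\[
\begin{array}{lcl}
T_X & |\Enr(X)| & \text{coinvariant lattices}\\ \hline
\bU\oplus[4]  & 1 & \bE_8(2)\oplus[-4]\\
\bU\oplus[8]  & 2 & \bE_8(2)\oplus[-8],\quad \bD_9(2)\\
\bU\oplus[12] & 2 & \bE_8(2)\oplus[-12],\quad \bA_2(2)\oplus\bE_7(2)
\end{array}
\]
The coinvariant lattices are those found in \cite{FV}, but there \(\bE_8(2)\oplus[-12]\) is counted twice. In Remark~\ref{rmk:correction} we exhibit the isometry that was overlooked. Once it is included, the method of \cite{FV} also gives \(2\).

The idea is to embed \(T_X\) into the period lattice \(\bU\oplus\bE_{10}(2)\) of Enriques surfaces, where \(\bE_{10}=\bU\oplus\bE_8\), and to cancel \(\bU\) on both sides. What remains is one vector of square \(2m\) in \(\bE_{10}\). This works for every \(m\geq1\) (Theorem~\ref{thm:orbits}), and for \(m\leq3\) the possible vectors can be read off a Dynkin diagram.

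The ingredients have earlier sources. Enriques quotients were described by embeddings of \(T_X\) by Keum \cite{Keum} and Ohashi \cite[\S2]{Ohashi09}, who counted them in this way for Jacobian Kummer surfaces. Hulek and Sch\"utt \cite[\S4]{HS} proved that a K3 surface with \(T_X\cong\bU\oplus[2n]\) has an Enriques quotient if and only if \(n\) is even, and they already specify embeddings by primitive vectors of \(\bE_{10}\). The orbits of vectors of small square in \(\bE_{10}\) are familiar from the theory of polarized Enriques surfaces, see \cite{CD} and \cite[\S4]{GH}. We include proofs of what we need from these works.

We also identify by hand the two quotients that are singled out in \cite{FV}: Kond\={o}'s quotient for \(m=2\), and an explicit quotient for \(m=3\). The tables of elliptic fibrations in \cite{FV} are independent of the enumeration, and we do not revisit them.

\section{Preliminary results}

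In \S\ref{sec:lattices} we prove two lemmas on lattices. In \S\ref{sec:numbers} we express the Enriques number as a number of orbits and find the transcendental lattices of small determinant that occur. In \S\ref{sec:BP} we count the quotients of Barth--Peters type and compare with \cite{FV}. The table above does not depend on \S\ref{sec:BP}.

\subsection{Lattices}\label{sec:lattices}

Lattices are integral and nondegenerate. The hyperbolic plane is \(\bU\), the lattices \(\bA_n,\bD_n,\bE_7,\bE_8\) are negative definite, and \([n]\) has one generator, of square \(n\). Multiplying the form of \(L\) by \(2\) gives \(L(2)\). A \emph{root} is a vector of square \(-2\). We use three classical facts.
\begin{itemize}
\item[(L1)] The only even unimodular lattices of signature \((1,1)\), \((0,8)\) and \((1,9)\) are \(\bU\), \(\bE_8\) and \(\bE_{10}\), respectively \cite[Ch.~V]{Serre}.
\item[(L2)] The only negative definite unimodular lattices of rank \(9\) are \([-1]^9\) and \(\bE_8\oplus[-1]\) \cite{Kneser}.
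\item[(L3)] A rational ternary quadratic form that is isotropic at all places of \(\IQ\), with at most one exception, is isotropic over \(\IQ\) \cite[Ch.~IV, \S3.2]{Serre}.
\end{itemize}

Put \(\bN=\bU\oplus\bE_{10}(2)\). It has signature \((2,10)\) and determinant \(2^{10}\). For \(x\in\bN\), let \(\bar x\in\IF_2^2\) be the reduction modulo \(2\) of its component in \(\bU\), in the standard isotropic basis. In \(\bE_{10}(2)\) all products are even and all squares are divisible by \(4\). Hence
\begin{equation}\label{eq:parity}
\begin{aligned}
x\cdot y\text{ is odd}&\iff \bar x,\bar y\text{ are linearly independent},\\
x^2\equiv2\bmod 4&\iff \bar x=(1,1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:split}
If \(P\subset\bN\) is isometric to \(\bU\), then \(\bN=P\oplus P^\perp\) and \(P^\perp\cong\bE_{10}(2)\).
\end{lemma}

\begin{proof}
The lattice \(P\) splits off because it is unimodular. By \eqref{eq:parity}, \(P\) maps onto \(\IF_2^2\), and therefore \(P^\perp\) maps to \(0\). By \eqref{eq:parity} again, \(P^\perp=L(2)\) with \(L\) even. Now \(L\) has signature \((1,9)\) and \(|\det L|=1\), so (L1) applies.
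\end{proof}

\begin{lemma}\label{lem:vectors}
For \(m=1,2,3\), the group \(\OO(\bE_{10})\) has respectively \(1,2,2\) orbits of primitive vectors \(h\) of square \(2m\). In each case one orbit has \(h^\perp\cong\bE_8\oplus[-2m]\). The other has \(h^\perp\cong\bD_9\) if \(m=2\), and \(h^\perp\cong\bA_2\oplus\bE_7\) if \(m=3\).
\end{lemma}

\begin{proof}
We use the usual coordinates on \(\bE_{10}\) (cf.\ \cite{CD}). Vectors \(f_1,\dots,f_{10}\) with \(f_i\cdot f_j=1-\delta_{ij}\) span a lattice of signature \((1,9)\) and determinant \(-9\). The vector \(\Delta=\frac13\sum f_i\) satisfies \(\Delta^2=10\) and \(\Delta\cdot f_i=3\), so adjoining it gives \(\bE_{10}\) by (L1). Consider the roots
\[
r_0=\Delta-f_1-f_2-f_3,\qquad r_i=f_i-f_{i+1}\quad(1\leq i\leq9).
\]
Their Dynkin diagram is the chain \(r_1,\dots,r_9\) with \(r_0\) joined to \(r_3\). The vectors
\begin{gather*}
w_0=\Delta,\qquad w_1=\Delta-f_1,\qquad w_2=2\Delta-f_1-f_2,\\
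w_i=f_{i+1}+\dots+f_{10}\quad(3\leq i\leq9)
\end{gather*}
satisfy \(w_i\cdot r_j=\delta_{ij}\). Thus \((r_i)\) and \((w_i)\) are dual bases of \(\bE_{10}\). We have
\[
\begin{array}{c|cccccccccc}
i&0&1&2&3&4&5&6&7&8&9\\ \hline
w_i^2&10&4&18&42&30&20&12&6&2&0\\
w_i\cdot w_9&3&2&4&6&5&4&3&2&1&0
\end{array}
\]
So \(w_0,\dots,w_8\) and \(\rho=w_0+\dots+w_9\) lie in the component \(C\) of the real cone \(\{x^2>0\}\) whose closure contains \(w_9\).

Given an orbit of vectors of positive square, choose \(h\in C\) in it with the positive integer \(h\cdot\rho\) minimal. The reflection \(x\mapsto x+(x\cdot r_i)r_i\) preserves \(C\) and adds \(c_i=h\cdot r_i\) to \(h\cdot\rho\). Hence \(h=\sum c_iw_i\) with all \(c_i\geq0\).

For \(i,j\leq8\), the reverse Cauchy--Schwarz inequality gives \(w_i\cdot w_j\geq2\). Therefore \(h^2\geq2(c_0+\dots+c_8)^2\). If \(0<h^2\leq6\), this forces \(h=w_i+cw_9\) with \(i\leq8\) and \(c\geq0\). The table leaves only
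\[
w_8+(m-1)w_9\quad(m=1,2,3),\qquad w_1\quad(m=2),\qquad w_7\quad(m=3),
\]
and these vectors are primitive. The first is \(f_9+mf_{10}\). It lies in the hyperbolic plane spanned by \(f_9,f_{10}\), so its complement is \(\bE_8\oplus[-2m]\). The complement of \(w_i\) has basis \((r_j)_{j\neq i}\), so \(w_1^\perp\cong\bD_9\) and \(w_7^\perp\cong\bA_2\oplus\bE_7\). These two lattices are spanned by roots, whereas \(\bE_8\oplus[-2m]\) is not if \(m\geq2\). Hence the orbits are distinct.
\end{proof}

\subsection{Enriques numbers}\label{sec:numbers}

Let \(Y=X/\varepsilon\) be an Enriques surface. The sublattice of \(H^2(X,\IZ)\) on which \(\varepsilon\) acts as \(-1\) is isometric to \(\bN\) and contains \(T_X\). The orthogonal complement of \(T_X\) in it is the \emph{coinvariant lattice} of \(Y\). Equivalently, this is the anti-invariant part of the N\'eron--Severi lattice \(S_X\). The geometric input is the following.
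\begin{itemize}
\item[(T1)] Sending \(Y\) to \(H^{2,0}(X)\subset\bN\otimes\IC\) is a bijection from the isomorphism classes of Enriques surfaces to the \(\OO(\bN)\)-orbits of lines \(\IC\omega\) with \(\omega^2=0\) and \(\omega\cdot\overline{\omega}>0\) that are orthogonal to no root of \(\bN\) \cite{Horikawa,Namikawa} (see also \cite[\S2]{GH}).
\item[(T2)] Two projective K3 surfaces of Picard rank at least \(12\) with Hodge isometric transcendental lattices are isomorphic \cite[Prop.~6.2]{Mukai}.
\item[(T3)] If \(X\) is projective and \(T_X\) has odd rank, then the only Hodge isometries of \(T_X\) are \(\pm\mathrm{id}\) \cite[Cor.~3.3.5]{Huybrechts}.
\end{itemize}

Call an embedding \(\varphi\colon T_X\hookrightarrow\bN\) \emph{admissible} if it is primitive and \(\varphi(T_X)^\perp\) contains no root. The next lemma is a case of \cite[Prop.~2.1]{Ohashi09}.

\begin{lemma}\label{lem:torelli}
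If \(X\) is projective of Picard rank \(19\), then \(\Enr(X)\) is in bijection with the set of \(\OO(\bN)\)-orbits of admissible embeddings \(\varphi\). The quotient attached to \(\varphi\) has coinvariant lattice \(\varphi(T_X)^\perp\).
\end{lemma}

\begin{proof}
Let \(\omega\) span \(H^{2,0}(X)\), and let \(\varphi\) be admissible. Then \(\varphi(T_X)\) is the smallest primitive sublattice of \(\bN\) whose complexification contains \(\varphi(\omega)\). In particular, no root is orthogonal to \(\varphi(\omega)\). By (T1), \(\IC\varphi(\omega)\) is the period of an Enriques surface \(Y_\varphi\). Its K3 cover has transcendental lattice \(\varphi(T_X)\), so it is isomorphic to \(X\) by (T2). By (T1), every Enriques quotient of \(X\) arises in this way.

Moreover, \(Y_\varphi\cong Y_\psi\) if and only if some \(g\in\OO(\bN)\) maps \(\IC\varphi(\omega)\) to \(\IC\psi(\omega)\). Such a \(g\) maps \(\varphi(T_X)\) onto \(\psi(T_X)\), and then \(\psi=\pm g\varphi\) by (T3). So the condition says that \(\varphi\) and \(\psi\) lie in one orbit.
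\end{proof}

\begin{theorem}\label{thm:orbits}
Let \(X\) be a K3 surface with \(T_X\cong\bU\oplus[4m]\), \(m\geq1\). Then \(\Enr(X)\) is in bijection with the set of \(\OO(\bE_{10})\)-orbits of primitive vectors \(h\in\bE_{10}\) with \(h^2=2m\). The quotient attached to \(h\) has coinvariant lattice \(h^\perp(2)\).
\end{theorem}

\begin{proof}
Fix a decomposition \(T_X=\bU\oplus\IZ t\). Let \(\varphi_h\colon T_X\hookrightarrow\bN\) be the identity on \(\bU\) and send \(t\) to \(h\in\bE_{10}(2)\). This embedding is primitive. Its complement is \(h^\perp(2)\), where all squares are divisible by \(4\), so it is admissible.

By Lemma~\ref{lem:split}, any admissible embedding can be composed with an isometry of \(\bN\) so as to become the identity on \(\bU\). It then equals some \(\varphi_h\). Finally, \(g\varphi_h=\varphi_{h'}\) means that \(g\) is the identity on \(\bU\) and restricts to an isometry of \(\bE_{10}(2)\) taking \(h\) to \(h'\). Now apply Lemma~\ref{lem:torelli}.
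\end{proof}

We turn to the first part of the main result. The sublattice of index \(2\) in the following proof comes from Allcock's description of \(\bN\) \cite{Allcock}. The way it produces a root is an elementary instance of the obstruction studied in \cite{BSV}.

\begin{lemma}\label{lem:small}
A K3 surface \(X\) of Picard rank \(19\) with \(|\det(T_X)|<16\) covers an Enriques surface if and only if \(T_X\cong\bU\oplus[4m]\) for some \(m\in\{1,2,3\}\).
\end{lemma}

\begin{proof}
The condition is sufficient by Theorem~\ref{thm:orbits} and Lemma~\ref{lem:vectors}. Conversely, suppose that \(X\) covers an Enriques surface. Then \(T=T_X\) is a sublattice of \(\bN\) of signature \((2,1)\), orthogonal to no root. It is enough to find a copy of \(\bU\) in \(T\). Indeed, then \(T=\bU\oplus\IZ t\), and \(4\) divides \(t^2\) by Lemma~\ref{lem:split}.

Assume first that all products in \(T\) are even. Then \(T=T'(2)\), and \(T'\) is unimodular because \(8|\det T'|<16\). Having rank \(3\), the lattice \(T'\) is odd. By \eqref{eq:parity}, the image of \(T\) in \(\IF_2^2\) is the line spanned by \((1,1)\). The preimage of this line has index \(2\) in \(\bN\), hence determinant \(2^{12}\), and all its products are even. So it equals \(N'(2)\) with \(N'\) unimodular. The complement of \(T'\) in \(N'\) is negative definite and unimodular of rank \(9\). By (L2) it contains a vector of square \(-1\). This is a root of \(\bN\) orthogonal to \(T\), a contradiction.

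Thus some product in \(T\) is odd, and there are \(x,y\in T\) with \(\bar x=(1,0)\) and \(\bar y=(0,1)\). By \eqref{eq:parity},
\[
(x\cdot y)^2-x^2y^2\equiv1\bmod 8.
\]
This number is a nonzero square in \(\IQ_2\), so \(T\) is isotropic over \(\IQ_2\). It is also isotropic over \(\IR\), and over \(\IQ_p\) for every odd prime \(p\nmid\det T\). An even lattice of odd rank has even determinant, so the bound on \(\det T\) allows at most one odd prime divisor. By (L3), \(T\) contains a primitive isotropic vector \(e\).

Complete \(e\) to a basis \(e,g\) of \(e^\perp\subset T\), and then to a basis \(e,g,f\) of \(T\) with \(d=e\cdot f>0\). We get \(\det T=-d^2g^2\). Hence \(d=1\) or \(d=g^2=2\). If \(d=1\), then \(e\) and \(f\) span a copy of \(\bU\). In the other case \(g\cdot f\) is odd, since not all products are even. Adding a multiple of \(g\) to \(f\), we arrange that \(g\cdot f=1\). By \eqref{eq:parity} we have \(\bar f\neq\bar g=(1,1)\), so \(4\) divides \(f^2\). Then \(f-(f^2/4)e\) is isotropic, and together with \(g\) it spans a copy of \(\bU\).
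\end{proof}

\subsection{Enriques quotients of Barth--Peters type}\label{sec:BP}

Let \(T_X\cong\bU\oplus[4m]\). As in \cite{FV}, a quotient of \(X\) is \emph{of Barth--Peters type} if its coinvariant lattice is \(\bE_8(2)\oplus[-4m]\).

\begin{lemma}\label{lem:BP}
If \(m\geq2\) has \(\nu\) distinct prime divisors, then \(X\) has exactly \(2^{\nu-1}\) quotients of Barth--Peters type up to isomorphism.
\end{lemma}

\begin{proof}
We count the orbits in Theorem~\ref{thm:orbits} with \(h^\perp\cong\bE_8\oplus[-2m]\). The summand \(\bE_8\) splits off \(\bE_{10}\). So each such orbit contains a vector \((a,b)\in\bU\) with \(a,b\) positive and coprime and \(ab=m\). Conversely, all these vectors have the required complement. An isometry taking one of them to another preserves \(\bE_8\), which is the span of the roots of either complement. It therefore preserves \(\bU\), where it can only exchange the coordinates or change both signs. Thus the orbits correspond to the unordered pairs \(\{a,b\}\).
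\end{proof}

\begin{remark}\label{rmk:correction}
The count in \cite[\S2.4]{FV} uses the prime divisors of \(2m\) in place of those of \(m\). It is twice too large when \(m>1\) is odd. We locate the discrepancy without using Theorem~\ref{thm:orbits}.

Write \(L^\sharp\) for the discriminant form of \(L\). Let \(\bM\cong\bE_{10}(2)\) be the invariant part of \(S_X\), and let \(K=\bE_8(2)\oplus\IZ s\), with \(s^2=-4m\), be its complement. In \cite{FV} the number of quotients is obtained as the index in \(\OO(S_X^\sharp)\) of the image \(G\) of the stabilizer of \(\bM\) in \(\OO(S_X)\). It is asserted there that \(G=\{\pm1\}\). We show that \(G\) contains multiplication by \(2m+1\) when \(m\) is odd.

Comparing determinants, \(\Gamma=S_X/(\bM\oplus K)\) has order \(2^9\). It injects into both \(\bM^\sharp\cong(\IZ/2\IZ)^{10}\) and \(K^\sharp\), so its image in \(K^\sharp\) is the whole \(2\)-torsion subgroup. Let \((\xi,s/2)\in\Gamma\). Then \(\xi^2\equiv m\equiv1\bmod2\). Since \(s/2\) is orthogonal to the \(2\)-torsion of \(K^\sharp\), the element \(\xi\) is orthogonal to the image of \(\Gamma\) in \(\bM^\sharp\). Hence
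\[
\eta\longmapsto\eta+2(\eta\cdot\xi)\,\xi
\]
is an isometry of \(\bM^\sharp\) fixing that image pointwise. It lifts to \(\bM\), because \(\OO(\bM)\to\OO(\bM^\sharp)\) is onto \cite[Thm.~3.6.3]{Nikulin}. Together with the identity of \(K\), the lift extends to \(S_X\).

The group \(S_X^\sharp=\Gamma^\perp/\Gamma\cong\IZ/4m\IZ\) has a generator \((\alpha,s/4m)\), and orthogonality to \((\xi,s/2)\) gives \(\alpha\cdot\xi=1/2\). Our isometry sends this generator to
\[
(\alpha+\xi,\,s/4m)\equiv(\alpha,\,s/4m+s/2)=(2m+1)(\alpha,\,s/4m)\pmod\Gamma,
\]
as claimed. For \(m=3\) we obtain \(G=\{\pm1,\pm7\}=\OO(S_X^\sharp)\). The index is \(1\), in agreement with Lemma~\ref{lem:BP}.
\end{remark}

The following criterion will let us recognize the other quotients.

\begin{lemma}\label{lem:nine}
Let \(m\geq2\) and let \(\varepsilon\) be an Enriques involution of \(X\). Suppose that nine smooth rational curves on \(X\) form an ADE configuration \(Z\) with \(Z\cap\varepsilon(Z)=\emptyset\). Then \(X/\varepsilon\) is not of Barth--Peters type.
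\end{lemma}

\begin{proof}
As \(R\) runs over the nine curves, the classes \(R-\varepsilon(R)\) have twice the Gram matrix of \(Z\). So they are nine independent vectors of square \(-4\) in the coinvariant lattice. In \(\bE_8(2)\oplus[-4m]\), all vectors of square \(-4\) lie in \(\bE_8(2)\).
\end{proof}

\section{The three pencils}

We now go through the three lattices of Lemma~\ref{lem:small}. For each we give the Enriques number, and then we place the known geometric quotients in the list.

\subsection{Kond\={o}'s pencil I}

Suppose that \(T_X\cong\bU\oplus[4]\).

\begin{theorem}\label{thm:I}
We have \(|\Enr(X)|=1\). The quotient is of Barth--Peters type.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:orbits} and Lemma~\ref{lem:vectors} with \(m=1\).
\end{proof}

In particular, this applies to the cover of a very general Enriques surface of type~I in Kond\={o}'s list of surfaces with finite automorphism group \cite{Kondo}.

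\subsection{Kond\={o}'s pencil II}

Suppose that \(T_X\cong\bU\oplus[8]\).

\begin{theorem}\label{thm:II}
We have \(|\Enr(X)|=2\). One quotient is of Barth--Peters type, and the other has coinvariant lattice \(\bD_9(2)\).
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:orbits} and Lemma~\ref{lem:vectors} with \(m=2\).
\end{proof}

\begin{remark}
A very general surface of Kond\={o}'s type II is the second quotient of its cover, as observed in \cite[\S3.2]{FV}. Indeed, by \cite[Fig.~2.4]{Kondo} the dual graph of its twelve smooth rational curves consists of three quadrangles \(a_ib_ic_ib_i'\) and three edges \(c_ia_{i+1}\), where \(i\in\IZ/3\IZ\). Removing \(a_1,b_2',b_3'\) leaves a configuration of type \(\bD_9\). It is simply connected, so its preimage in \(X\) consists of two disjoint copies, and Lemma~\ref{lem:nine} applies.
\end{remark}

\subsection{Ap\'ery--Fermi pencil}

Suppose that \(T_X\cong\bU\oplus[12]\).

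\begin{theorem}\label{thm:AF}
We have \(|\Enr(X)|=2\). One quotient is of Barth--Peters type, and the other has coinvariant lattice \(\bA_2(2)\oplus\bE_7(2)\).
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:orbits} and Lemma~\ref{lem:vectors} with \(m=3\).
\end{proof}

In \cite[\S3.3]{FV}, an involution giving the second quotient is built from an elliptic fibration and checked by computer. It can also be seen on the equation
\[
x_1+x_1^{-1}+x_2+x_2^{-1}+x_3+x_3^{-1}=\lambda+\lambda^{-1}.
\]
For very general \(\lambda\), Peters and Stienstra \cite{PS} showed that this surface is birational to a K3 surface \(X\) with \(T_X\cong\bU\oplus[12]\). We recall their curves on \(X\).

Setting \(x_i=u_i/z\), we obtain \(X\) as the minimal resolution of
\[
X_0=\Big\{u_1v_1=u_2v_2=u_3v_3=z^2,\ \ \textstyle\sum_i(u_i+v_i)=(\lambda+\lambda^{-1})z\Big\}\subset\IP^6.
\]
Give each point of \(X_0\) with \(z=0\) three labels: the \(i\)-th is \(+\) if \(u_i\neq0\), it is \(-\) if \(v_i\neq0\), and it is \(0\) otherwise. The section \(z=0\) consists of eight lines \(L_{\pm\pm\pm}\). They meet in the twelve points with one label \(0\), which are the singular points of \(X_0\). If that label is the \(k\)-th, the point is a node with local equation \(u_kv_k=z^2\). Its exceptional curve is parametrized by \(x_k\) and meets the two lines through the node at \(x_k=0,\infty\). We denote the exceptional curves by \(L_{0\pm\pm},L_{\pm0\pm},L_{\pm\pm0}\). The dual graph of the twenty \(L\)-curves is a cube with the midpoints of its edges.

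For signs \(\alpha,\beta\) and \(\{i,j,k\}=\{1,2,3\}\), let \(M_{k\alpha\beta}\subset X\) be the strict transform of the conic \(x_k=\lambda^\alpha\), \(x_i=-x_j^\beta\).

\begin{proposition}
The inversion \(\varepsilon\colon(x_1,x_2,x_3)\mapsto(x_1^{-1},x_2^{-1},x_3^{-1})\) is an Enriques involution of \(X\) with coinvariant lattice \(\bA_2(2)\oplus\bE_7(2)\). It reverses all signs in the labels of the \(L\)-curves and exchanges \(M_{k+\beta}\) with \(M_{k-\beta}\).
\end{proposition}

\begin{proof}
On \(X_0\) the map exchanges \(u_i\) and \(v_i\), which gives the action on the curves. A fixed point satisfies either \(u=v\), or \(u=-v\) and \(z=0\). In the first case \(u_i=\pm z\), so \(\lambda+\lambda^{-1}\in\{\pm2,\pm6\}\), which is excluded. In the second all coordinates vanish. So \(\varepsilon\) acts freely on \(X_0\), and hence on \(X\).

The chain
\[
L_{-++},\ L_{0++},\ L_{+++},\ L_{+0+},\ L_{+-+},\ L_{0-+}
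\]
forms with \(L_{++0}\) a configuration of type \(\bE_7\). It is disjoint from its image, because none of its four exceptional curves meets \(L_{+--}\), \(L_{---}\) or \(L_{-+-}\).

The only \(L\)-curves met by \(M_{2+-}\) or \(M_{3+-}\) are \(L_{+0-},L_{-0+}\) for the former and \(L_{+-0},L_{-+0}\) for the latter. None of these belongs to the configuration or to its image. The curves \(M_{2+-}\) and \(M_{3+-}\) meet only at \((-\lambda^{-1},\lambda,\lambda)\), and they do so transversally. They are disjoint from \(M_{2--}\) and \(M_{3--}\), since a common point would force \(\lambda=\lambda^{-1}\). Adding them gives a configuration of type \(\bA_2\oplus\bE_7\) disjoint from its image. Lemma~\ref{lem:nine} and Theorem~\ref{thm:AF} finish the proof.
\end{proof}

\end{document}
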